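\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LG}{\mathrm{(LG)}}

\title[Contractible 3-Manifolds and Handlebodies: a Short Proof]{A Short Proof of Topological Rigidity for Contractible 3-Manifolds and Open Handlebodies with Nonnegative Scalar Curvature}
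\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of You and Zhang: a complete contractible $3$-manifold with nonnegative scalar curvature is diffeomorphic to $\R^3$, and an open handlebody with such a metric has genus at most one. The proof rests on a convexity property of harmonic functions on compact regions. For handlebodies, it needs the curvature hypothesis only outside a compact set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Since the work of Schoen--Yau \cite{SY} and Gromov--Lawson \cite{GL}, it has been known that a complete metric of nonnegative scalar curvature restricts the topology of an open $3$-manifold. Two questions ask how far these restrictions extend to the topology at infinity.

\medskip
\noindent\textbf{Wang's question \cite{WangI,WangII}.}
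Is $\R^3$ the only contractible $3$-manifold that carries a complete metric of nonnegative scalar curvature?

\medskip
For uniformly positive scalar curvature, the answer is yes by \cite{GL,CWY}. Without uniform positivity, Wang excluded the Whitehead manifold and all other contractible manifolds of genus one \cite{WangI}, and he settled the case of trivial fundamental group at infinity \cite{WangII}. A general answer was announced in the preprint \cite{WangIII}, but later papers continued to treat the question as open.

\medskip
\noindent\textbf{Gromov's question \cite[\S3.10.2]{Gromov}.}
Write $M_\gamma$ for the open handlebody of genus $\gamma$. Is a complete metric of nonnegative scalar curvature on $M_\gamma$ possible only when $\gamma\leq1$?

\medskip
Chodosh--Lai--Xu \cite{CLX} settled both questions for metrics of bounded geometry, using inverse mean curvature flow to exhaust the manifold by domains bounded by spheres or tori. Lott \cite{Lott} treated handlebodies under an area growth condition, with the curvature hypothesis imposed only near infinity. Yan--Zhu \cite{YanZhu} obtained such exhaustions from harmonic functions, assuming a lower Ricci bound and, when a positive Green function exists, its decay at infinity; see also Chen--Fu \cite{ChenFu}. You--Zhang \cite{YouZhang} removed the extra assumptions and proved the following two theorems.

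\begin{theorem}\label{thm:contractible}
A contractible $3$-manifold that carries a complete metric $g$ with $R_g\geq0$ is diffeomorphic to $\R^3$.
\end{theorem}

\begin{theorem}\label{thm:handlebody}
If $M_\gamma$ carries a complete metric $g$ with $R_g\geq0$, then $\gamma\leq1$.
\end{theorem}

We give a simpler proof of both. In what follows, $M$ is a smooth connected $3$-manifold without boundary. A \emph{domain} is a nonempty compact smooth submanifold of codimension zero, possibly disconnected. Integrals are taken with respect to the Riemannian volume or area. As in \cite{CLX,YanZhu,YouZhang}, the main step is to establish the following property, whose name we take from \cite{YouZhang}.

\begin{definition}\label{def:LG}
A \emph{separator} is a connected domain with connected boundary. An orientable open $3$-manifold has \emph{property $\LG$} if each compact subset lies in the interior of a separator bounded by a sphere or a torus.
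\end{definition}

\begin{theorem}\label{thm:low-genus}
Let $(M^3,g)$ be complete, orientable and one-ended, with $b_1(M)<\infty$. If $R_g\geq0$ outside a compact set, then $M$ has property $\LG$.
\end{theorem}

The corresponding theorem of \cite{YouZhang} assumes that $R_g\geq0$ everywhere and that $g$ is nonparabolic. To state the topological consequences of $\LG$, we need one more definition.

\begin{definition}\label{def:whitehead}
A \emph{Whitehead exhaustion} of $M$ consists of solid tori $N_0,N_1,\dots$ with $N_i\subset\Int N_{i+1}$ and $\bigcup_iN_i=M$, together with a compact set $K\subset\Int N_0$, such that for every $i$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the core of $N_i$ is null-homotopic in $\Int N_{i+1}$;
\item the torus $\partial N_i$ is $\pi_1$-injective in $M\setminus K$.
\end{enumerate}
\end{definition}

\begin{proposition}[Topological reduction]\label{prop:reduction}
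Suppose that $M$ has property $\LG$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $M=M_\gamma$, then $\gamma\leq1$.
\item If $M$ is contractible, then it is diffeomorphic to $\R^3$ or has a Whitehead exhaustion.
\end{enumerate}
\end{proposition}

By (b), every meridian disc of $N_{i+1}$ meets $N_i$. Thus a manifold with a Whitehead exhaustion has genus one in the sense of \cite{WangI}, and the main result of that paper excludes the last alternative.

\begin{theorem}[Wang]\label{thm:wang}
A contractible $3$-manifold with a Whitehead exhaustion carries no complete metric of nonnegative scalar curvature.
\end{theorem}

Theorem~\ref{thm:wang} is quoted without proof in \cite{YouZhang}. We include a short proof in Section~\ref{sec:wang}, which a reader willing to quote it may skip.

Here is the idea behind Theorem~\ref{thm:low-genus}. Suppose that every separator around a large domain $K$ has boundary of genus at least two. For a larger domain $D$ with connected complement, let $u$ be harmonic on $D\setminus K$, with $u=1$ on $\partial K$ and $u=0$ on $\partial D$, and put
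\[
w(t)=\int_{\{u=t\}}|\nabla u|^2 .
\]
Stern's identity and Gauss--Bonnet show that $w-2\pi t^2$ and $w^{1/4}$ are both convex on $[0,1]$. As $D$ grows, $w(1)$ stays bounded by the maximum principle. Meanwhile the energy of $u$ decreases at a rate at least $w(0)$, so $w(0)\to0$ along a sequence. In the limit, the first convexity forces $w(t)\geq\pi t^2$ and the second forces $w(t)\leq\Lambda t^4$ for a constant $\Lambda$. These bounds are incompatible for small $t$.

The idea of applying Hadamard's variation along an exhaustion function with bounded gradient is due to You--Zhang, who apply it to the Robin constant of a Dirichlet Green function. The level set computation goes back to Stern \cite{Stern} and Munteanu--Wang \cite{MW}, and it is used on exterior regions in \cite{YanZhu}. The convexity of $w^{1/4}$ is a reformulation of the Riccati inequality of Colding--Minicozzi \cite{CM}, which also appears in \cite{YanZhu,YouZhang}.

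The simplification comes from three changes. First, we replace the Robin constant by the capacity of $K$ in $D$. The Robin constant increases with $D$ and is bounded only if $g$ is nonparabolic, whereas the capacity decreases and is always bounded below by zero. This removes the metric replacement theorem of \cite{YouZhang}, with its Evans potential and conformal deformation, as well as the analysis near the pole. Second, the two convexity statements replace the growth estimates and the ODE comparison. Third, we use only inequalities at critical values. Sard's theorem and Fatou's lemma then suffice, and neither Morse functions nor estimates on the size of critical sets are needed.

Section~\ref{sec:topology} contains the topological reduction. Section~\ref{sec:variation} selects the outer domains. Section~\ref{sec:levels} proves the convexity statements and Theorem~\ref{thm:low-genus}. Section~\ref{sec:wang} reproves Theorem~\ref{thm:wang}, and Section~\ref{sec:main} deduces Theorems~\ref{thm:contractible} and~\ref{thm:handlebody}.

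\section{Topological reduction}\label{sec:topology}

The arguments in this section are standard; compare \cite[\S2]{CLX} and \cite[\S2]{YouZhang}.

\subsection{Connected boundaries}

\begin{lemma}\label{lem:connected}
Let $M$ be open and orientable, and let $N$ be a domain such that $\Int N$ and $M\setminus N$ are connected. If $H_1(\Int N;\Q)\to H_1(M;\Q)$ is onto, then $\partial N$ is connected.
\end{lemma}

\begin{proof}
Suppose that $S$ and $S'$ are distinct components of $\partial N$. There is a loop that leaves $N$ through $S$, returns through $S'$, and meets $\partial N$ nowhere else. Its intersection number with $S$ is $\pm1$. But it is rationally homologous to a cycle in $\Int N$, and such a cycle misses $S$.
\end{proof}

\subsection{Handlebodies}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}\textup{(i)}]
Choose a domain $C$ with $M_\gamma\setminus\Int C\cong S_\gamma\times[0,\infty)$, where $S_\gamma$ is the closed orientable surface of genus $\gamma$. Let $N$ be a separator with $C\subset\Int N$, bounded by a sphere or a torus. Then $N\setminus\Int C$ is a cobordism in this product from $S_\gamma\times\{0\}$ to $\partial N$. The projection $\partial N\to S_\gamma$ therefore has degree $\pm1$, so it is surjective on fundamental groups. Hence $\pi_1(S_\gamma)$ is abelian, and $\gamma\leq1$.
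\end{proof}

\subsection{The contractible case}

We use the loop theorem in the following form \cite{Hempel}. If a closed two-sided surface $T$ in a $3$-manifold is not $\pi_1$-injective, then it has a \emph{compressing disc}: an embedded disc $Z$ such that $Z\cap T=\partial Z$ is essential in $T$.

\begin{proof}[Proof of Proposition~\ref{prop:reduction}\textup{(ii)}]
A domain in $M$ bounded by a sphere is simply connected by van Kampen's theorem. It is therefore a ball, by Perelman's solution of the Poincar\'e conjecture \cite{MT}. If every compact set lies in a ball, then $M$ is an increasing union of open $3$-cells. In this case it is homeomorphic to $\R^3$ by \cite{Brown}, and hence diffeomorphic to $\R^3$ by \cite{Moise,Munkres}.

Otherwise, fix a compact set $K$ that lies in no ball. Let $N$ be a separator given by $\LG$ with $K\subset\Int N$. Since $N$ is not a ball, $\partial N$ is a torus. It has a compressing disc, because $M$ is simply connected.

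Let $Z$ be any compressing disc for $\partial N$. If $Z$ lay outside $N$, then adding a thickening of $Z$ to $N$ would give a domain bounded by a sphere, and so a ball containing $K$. Thus $Z\subset N$. Cutting $N$ along $Z$ gives a domain bounded by a sphere, and so a ball. It follows that $N$ is a solid torus. It also follows that $Z$ meets $K$, since otherwise this ball could be chosen to contain $K$. The loop theorem, applied in $M\setminus K$, now shows that $\partial N$ is $\pi_1$-injective there.

Choose an exhaustion by such separators $N_i$, taking each $\Int N_{i+1}$ large enough to contain $N_i$ and a null-homotopy of its core. This is a Whitehead exhaustion.
\end{proof}

\section{Exhaustions and variation of capacity}\label{sec:variation}

Let $K$ and $D$ be domains with $K\subset\Int D$, and put $W=D\setminus\Int K$. The \emph{potential} of $(K,D)$ is the continuous function $u:M\to[0,1]$ such that
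\[
u=1\ \text{ on }K,\qquad \Delta u=0\ \text{ in }\Int W,\qquad u=0\ \text{ on }M\setminus\Int D.
\]
It is smooth on $W$ up to the boundary, and derivatives on $\partial W$ are always taken from within $W$.

\begin{proposition}\label{prop:variation}
Let $(M,g)$ be complete and one-ended, and let $K$ be a domain. There are domains $D_j$, with $K\subset\Int D_j$ and $M\setminus D_j$ connected, such that the potentials $u_j$ of $(K,D_j)$ satisfy
\[
\lim_{j\to\infty}\int_{\partial D_j}|\nabla u_j|^2=0,
\qquad
\sup_j\int_{\partial K}|\nabla u_j|^2<\infty .
\]
\end{proposition}

\begin{proof}
Smoothing half the distance from a point \cite{GW} gives a smooth proper function $\rho:M\to[0,\infty)$ with $|\nabla\rho|\leq1$. Fix a regular value $\tau_0>\max_K\rho$. For $\tau\geq\tau_0$, let $E_\tau$ be the unique unbounded component of $\{\rho>\tau\}$, and set
\[
c(\tau)=\inf\Bigl\{\int_M|\nabla v|^2:\ v\text{ Lipschitz},\ v|_K=1,\ v|_{E_\tau}=0\Bigr\}.
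\]
The sets $E_\tau$ decrease with $\tau$, so $c$ is nonincreasing. If $\tau$ is a regular value, then $\{\rho>\tau\}$ has finitely many components. Hence $D_\tau=M\setminus E_\tau$ is a domain, with $\partial D_\tau\subset\{\rho=\tau\}$ and outward normal $\nabla\rho/|\nabla\rho|$. By Dirichlet's principle, the potential $u_\tau$ of $(K,D_\tau)$ attains $c(\tau)$.

We claim that
\begin{equation}\label{eq:hadamard}
\int_{\partial D_\tau}|\nabla u_\tau|^2\leq-c'(\tau)
\end{equation}
at each regular value $\tau$ where $c$ is differentiable. Write $u=u_\tau$ and $W=D_\tau\setminus\Int K$. Choose a compactly supported vector field $X$ that vanishes near $K$ and equals $\nabla\rho/|\nabla\rho|^2$ near $\partial D_\tau$, and let $\Phi_s$ be its flow. For small $s>0$, the boundary of $\Phi_s(D_\tau)$ lies in $\{\rho=\tau+s\}$. The connected unbounded set $E_{\tau+s}$ misses this boundary, so it misses $\Phi_s(D_\tau)$. Thus $u\circ\Phi_{-s}$ is a competitor for $c(\tau+s)$, and
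\[
c(\tau+s)\leq\int_W|du|^2_{\Phi_s^*g}\,dV_{\Phi_s^*g},
\]
with equality at $s=0$. Differentiating at $s=0$ and using $\Delta u=0$, we get
\begin{align*}
c'(\tau)&\leq\int_W\bigl(|\nabla u|^2\Div X-2\langle\nabla_{\nabla u}X,\nabla u\rangle\bigr)\\
&=\int_W\Div\bigl(|\nabla u|^2X-2\langle X,\nabla u\rangle\nabla u\bigr)
=-\int_{\partial D_\tau}\frac{|\nabla u|^2}{|\nabla\rho|}.
\end{align*}
The last step holds because $\nabla u$ is normal to $\partial D_\tau$. Since $|\nabla\rho|\leq1$, this proves \eqref{eq:hadamard}.

As $c$ is nonincreasing and nonnegative, it is differentiable almost everywhere and $\int_{\tau_0}^\infty|c'|\leq c(\tau_0)$. By Sard's theorem, there are regular values $\tau_j>\tau_0$ with $c'(\tau_j)\to0$. With $D_j=D_{\tau_j}$, the first assertion follows from \eqref{eq:hadamard}.

Finally, the maximum principle gives $u_{\tau_0}\leq u_{\tau_j}\leq1$, with equality on $\partial K$. Hence $|\nabla u_{\tau_j}|\leq|\nabla u_{\tau_0}|$ on $\partial K$, which gives the second assertion.
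\end{proof}

\section{Level set convexity and the low-genus theorem}\label{sec:levels}

\subsection{Two convex functions}

\begin{proposition}\label{prop:convexity}
Let $u$ be the potential of $(K,D)$. Suppose that $R_g\geq0$ on $W=D\setminus\Int K$, and that $\Sigma_t=\{u=t\}$ satisfies $\chi(\Sigma_t)\leq-2$ for every regular value $t\in(0,1)$. Put
\[
w_0=\int_{\partial D}|\nabla u|^2,\qquad w_1=\int_{\partial K}|\nabla u|^2 .
\]
Then
\begin{equation}\label{eq:key}
\pi t^2\leq w_0+\bigl(w_0^{1/4}+t\,w_1^{1/4}\bigr)^4\qquad\text{for all }t\in[0,1].
\end{equation}
\end{proposition}

\begin{proof}
On $W$, write $f=|\nabla u|$. Where $f>0$, write $\nu=\nabla u/f$ and $u_{\nu\nu}=\nabla^2u(\nu,\nu)$. For regular $t\in(0,1)$, set $w(t)=\int_{\Sigma_t}f^2>0$.

\smallskip
\noindent\emph{Step 1: the first derivative.}
The vector field $f\nabla u$ is $C^1$. Its divergence is $fu_{\nu\nu}$ where $f>0$, and zero elsewhere. The divergence theorem and the coarea formula give
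\[
w(t)-w_0=\int_0^t\Bigl(\int_{\Sigma_s}u_{\nu\nu}\Bigr)ds,
\qquad
w_1-w_0=\int_0^1\Bigl(\int_{\Sigma_s}u_{\nu\nu}\Bigr)ds .
\]
Thus $w$ extends to a nonnegative absolutely continuous function on $[0,1]$ with $w(0)=w_0$ and $w(1)=w_1$. Since $\nabla^2u$ is trace-free, $u_{\nu\nu}^2\leq\frac23|\nabla^2u|^2$. By Cauchy--Schwarz, for almost every $t$,
\begin{equation}\label{eq:first}
w'(t)^2=\Bigl(\int_{\Sigma_t}u_{\nu\nu}\Bigr)^2\leq\frac23\,w(t)\int_{\Sigma_t}\frac{|\nabla^2u|^2}{f^2}.
\end{equation}

\smallskip
\noindent\emph{Step 2: Stern's identity} \cite{Stern}.
On $\{f>0\}$, let $A$, $H$ and $\kappa$ be the second fundamental form, the mean curvature and the Gauss curvature of the level sets. The Bochner formula and the Gauss equation read
\begin{align*}
f\Delta f&=|\nabla^2u|^2-|\nabla f|^2+f^2\Ric(\nu,\nu),\\
2\Ric(\nu,\nu)&=R_g-2\kappa+H^2-|A|^2 .
\end{align*}
Here $f^2H^2=u_{\nu\nu}^2$ and $f^2|A|^2=|\nabla^2u|^2-2|\nabla f|^2+u_{\nu\nu}^2$. Substitution gives
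\[
\frac{\Delta f}{f}=\frac{|\nabla^2u|^2}{2f^2}+\frac{R_g}{2}-\kappa .
\]
By Gauss--Bonnet, $\int_{\Sigma_t}\kappa\leq-4\pi$. Together with \eqref{eq:first}, this yields
\begin{equation}\label{eq:level}
\int_{\Sigma_t}\frac{\Delta f}{f}\geq4\pi+\frac34\,\frac{w'(t)^2}{w(t)}
\qquad\text{for almost every }t.
\end{equation}

\smallskip
\noindent\emph{Step 3: the second derivative.}
Let $f_\eps=(f^2+\eps)^{1/2}$, and choose $\lambda\geq0$ with $\Ric\geq-\lambda g$ on the compact set $W$. Since $|\nabla f_\eps|\leq|\nabla^2u|$, the Bochner formula gives
\begin{equation}\label{eq:regularized}
\Delta f_\eps=\frac{|\nabla^2u|^2-|\nabla f_\eps|^2+\Ric(\nabla u,\nabla u)}{f_\eps}\geq-\lambda f
\end{equation}
on all of $W$. Moreover, $\Delta f_\eps\to\Delta f$ on $\{f>0\}$ as $\eps\downarrow0$.

Let $\varphi\in C_c^\infty(0,1)$ be nonnegative. Then $\varphi(u)$ has compact support in $\Int W$, and $\Delta(\varphi(u))=\varphi''(u)f^2$. Therefore
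\begin{align*}
\int_0^1\varphi''w\,dt
&=\int_Wf\,\Delta(\varphi(u))
=\lim_{\eps\downarrow0}\int_W\varphi(u)\,\Delta f_\eps\\
&\geq\int_{\{f>0\}}\varphi(u)\,\Delta f
=\int_0^1\varphi(t)\Bigl(\int_{\Sigma_t}\frac{\Delta f}{f}\Bigr)dt .
\end{align*}
The inequality is Fatou's lemma, justified by \eqref{eq:regularized}. The first and last equalities are the coarea formula, which applies to $\Delta f/f$ because $\Delta f/f\geq-\lambda$. By \eqref{eq:level}, we conclude that
\begin{equation}\label{eq:second}
w''\geq4\pi+\frac34\,\frac{(w')^2}{w}
\end{equation}
in the sense of distributions on $(0,1)$.

\smallskip
\noindent\emph{Step 4: convexity.}
By \eqref{eq:second}, the function $w-2\pi t^2$ is convex. Comparing its values at $0$, $t/2$ and $t$ gives
\begin{equation}\label{eq:lower}
\pi t^2\leq w(0)-2w(t/2)+w(t)\leq w_0+w(t).
\end{equation}
In particular, $w$ is convex, so it is locally Lipschitz on $(0,1)$ and $w''$ is a measure. For $\delta>0$, the product rule and \eqref{eq:second} give
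\[
\bigl((w+\delta)^{1/4}\bigr)''=\frac14(w+\delta)^{-3/4}\Bigl(w''-\frac34\,\frac{(w')^2}{w+\delta}\Bigr)\geq0 .
\]
Letting $\delta\downarrow0$ shows that $w^{1/4}$ is convex. Hence $w(t)^{1/4}\leq w_0^{1/4}+t\,w_1^{1/4}$. Inserting this in \eqref{eq:lower} proves \eqref{eq:key}.
\end{proof}

\subsection{Proof of the low-genus theorem}

\begin{proof}[Proof of Theorem~\ref{thm:low-genus}]
Suppose that $\LG$ fails. Then there is a compact set $K$ such that every separator containing $K$ in its interior has boundary of genus at least two. This persists when $K$ is enlarged. We may therefore assume that $K$ is a connected domain, that $R_g\geq0$ outside $\Int K$, and that $H_1(K;\Q)\to H_1(M;\Q)$ is onto.

Take $D_j$ and $u_j$ from Proposition~\ref{prop:variation}, and let $t\in(0,1)$ be a regular value of $u_j$. By the maximum principle, every component of $\{u_j>t\}$ meets the connected set $K$, and every component of $\{u_j<t\}$ meets the connected set $M\setminus\Int D_j$. So $\{u_j>t\}$ and $\{u_j<t\}$ are both connected. By Lemma~\ref{lem:connected}, $\{u_j\geq t\}$ is a separator. It contains $K$ in its interior, and hence $\chi(\{u_j=t\})\leq-2$.

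Proposition~\ref{prop:convexity} thus applies to every $u_j$. As $j\to\infty$, the quantity $w_0$ tends to zero, while $w_1$ stays below a constant $\Lambda$. Passing to the limit in \eqref{eq:key} gives
\[
\pi t^2\leq\Lambda t^4\qquad\text{for all }t\in[0,1],
\]
which is false for small $t>0$.
\end{proof}

\section{Exhaustions by solid tori}\label{sec:wang}

This section proves Theorem~\ref{thm:wang}. The strategy is that of Wang \cite{WangI}: a meridian disc of a large solid torus must cross $N_0$ many times, whereas a stable minimal surface can carry only a bounded integral of $R_g$. We work with one compact disc, and so avoid the limit laminations of \cite{WangI}.

Besides the stability inequality and the monotonicity formula, we use three classical results.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:kazdan} (Kazdan \cite{Kazdan}.) A complete $3$-manifold with $R_g\geq0$ and $\Ric\not\equiv0$ carries a complete metric of positive scalar curvature.
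\item\label{F:MY} (Meeks--Yau \cite{MY}.) In a compact $3$-manifold with strictly convex boundary, a smooth simple closed curve on the boundary that is null-homotopic in the manifold bounds a properly embedded disc of least area.
\item\label{F:fiala} (Fiala's inequality, in the form \cite[Lemma 2.3]{BC}.) Let $B=B(x,s)$ be a geodesic ball with compact closure in an orientable open surface of Gauss curvature $\kappa$, and let $r$ be the distance from $x$. Then
\[
\int_B\kappa\,(1-r/s)^2\leq2\pi-2s^{-2}\Area(B).
\]
\end{enumerate}
In \cite{BC} the surface is complete, which can be arranged by changing its metric away from $\overline B$.

\subsection{Meridian pieces}

A \emph{meridian piece} of a solid torus $N$ is a compact connected planar surface, properly embedded in $N$, exactly one of whose boundary circles is essential in $\partial N$. That circle is a meridian, as one sees by filling in the other circles with discs in $\partial N$. The next lemma is a version of Wang's Property~P.

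\begin{lemma}\label{lem:doubling}
Let $(N_i)$ be a Whitehead exhaustion of a contractible manifold $M$. If $P$ is a meridian piece of $N_{i+1}$ transverse to $\partial N_i$, then at least two components of $P\cap N_i$ are meridian pieces of $N_i$.
\end{lemma}

\begin{proof}
Put $T=\partial N_i$ and $E=M\setminus\Int N_i$. By Definition~\ref{def:whitehead}(b), no essential curve on $T$ or on $\partial N_{i+1}$ is null-homotopic in $E$. Let $\mu$ be the meridian in $\partial P$. Attach discs to the other boundary circles of $P$ to form an abstract disc $\mathbb D$, and extend the inclusion of $P$ to a map $F:\mathbb D\to N_{i+1}$ that sends the attached discs into $\partial N_{i+1}$. Then $F^{-1}(T)=P\cap T$ is a finite family of disjoint circles. Call such a circle \emph{essential} if it is essential in $T$.

Suppose that $\sigma$ is innermost in $\mathbb D$ among the essential circles. Let $Q$ be the closure of the component of $\mathbb D\setminus F^{-1}(T)$ lying just inside $\sigma$. The other boundary circles of $Q$ are inessential, so $\sigma$ is null-homotopic in $F(Q)\cup T$. Thus $F(Q)$ cannot lie in $E$, and it must lie in $N_i$. Consequently, $Q$ is a component of $P\cap N_i$ and a meridian piece of $N_i$. Since disjoint essential circles on a torus are parallel, every essential circle is then a meridian of $N_i$.

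Now consider the circles that are outermost among all circles of $F^{-1}(T)$. The region between them and $\mu$ is mapped into $E$. If none of them were essential, $\mu$ would be null-homotopic in $E$, which is excluded. If exactly one were essential, $\mu$ would be homotopic in $E$ to a meridian of $N_i$, and would have linking number $\pm1$ with the core of $N_i$. This is also excluded, because the core bounds a singular disc in $\Int N_{i+1}$, disjoint from $\mu$.

So at least two outermost circles are essential. They bound disjoint closed discs in $\mathbb D$. Each of these contains an innermost essential circle, and hence a meridian piece of $N_i$.
\end{proof}

\subsection{Stable discs}

\begin{lemma}\label{lem:stable}
Let $(M,g)$ be complete with $R_g>0$, and let $C\subset M$ be compact. There is a compact neighborhood $C'$ of $C$ with the following property. Let $\Sigma$ be a compact embedded disc such that $\partial\Sigma\cap C'=\varnothing$ and $\Sigma\cap\Int C'$ is a stable minimal surface. Then every component $P$ of $\Sigma\cap C$ satisfies
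\[
\int_PR_g\leq16\pi .
\]
\end{lemma}

\begin{proof}
Let $L=2n+1$, where the integer $n\geq1$ is chosen below, and let $C'$ be the closed $(2L+1)$-neighborhood of $C$. All balls below are intrinsic open balls in $\Sigma$. Fix $x\in P$. The ball $B(x,2L)$ has compact closure in $\Sigma\cap\Int C'$. Following Pogorelov \cite{Pogorelov}, we test stability with $\psi=\max\{1-r/(2L),0\}$, where $r$ is the intrinsic distance from $x$. On a minimal surface the Gauss equation gives $\Ric(\nu,\nu)+|A|^2\geq\frac12R_g-\kappa$. Hence, by \ref{F:fiala},
\[
\frac12\int_\Sigma R_g\psi^2\leq\int_\Sigma\bigl(|\nabla\psi|^2+\kappa\psi^2\bigr)\leq2\pi .
\]
Since $\psi\geq\frac12$ on $B(x,L)$, we obtain
\begin{equation}\label{eq:ball}
\int_{B(x,L)}R_g\leq16\pi .
\end{equation}

It remains to choose $n$ so that $P\subset B(x,L)$. The monotonicity formula gives a positive lower bound for $\Area B(y,1)$, for $y\in\Sigma\cap C$, that depends only on $C$ and $g$. (Its usual proof applies to intrinsic balls, because ambient distance is at most intrinsic distance.) As $R_g>0$, there is $\beta=\beta(C,g)>0$ such that $\int_{B(y,1)}R_g\geq\beta$ for all such $y$. Take $n>16\pi/\beta$. If the connected set $P$ left $B(x,L)$, it would contain points at distances $2,4,\dots,2n$ from $x$. The unit balls about these points would be disjoint and contained in $B(x,L)$, contradicting \eqref{eq:ball}.
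\end{proof}

\subsection{Proof of Wang's theorem}

\begin{proof}[Proof of Theorem~\ref{thm:wang}]
Suppose that $g$ is complete with $R_g\geq0$. If $\Ric\equiv0$, then $M$ is flat and simply connected, and so is Euclidean space. The exterior of a large round ball is then a simply connected subset of $M\setminus K$ that contains some $\partial N_i$, contrary to Definition~\ref{def:whitehead}(b). By \ref{F:kazdan}, we may therefore assume that $R_g>0$.

Identify $N_0$ with $S^1\times D^2$. Let $\omega$ be the pullback of a $2$-form of integral one with compact support in $\Int D^2$. It is closed, and there is $a>0$ with $a|\omega|\leq R_g$. A meridian piece $Q$ of $N_0$ represents a generator of $H_2(N_0,\partial N_0;\mathbb Z)$, so
\begin{equation}\label{eq:piece}
\int_QR_g\geq a\,\Bigl|\int_Q\omega\Bigr|=a .
\end{equation}

Fix $k$ with $2^ka>16\pi$. Apply Lemma~\ref{lem:stable} to $C=N_{k+1}$, and choose $j$ with $C'\subset\Int N_j$. Change the metric near $\partial N_j$, away from $C'$, so that $\partial N_j$ becomes strictly convex. By \ref{F:MY}, there is a meridian disc $\Sigma$ of $N_j$ of least area for the new metric. In $\Int C'$ it is minimal and stable for $g$.

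Push $\partial N_0,\dots,\partial N_{j-1}$ slightly outward along collars to make them transverse to $\Sigma$. This preserves the conditions of Definition~\ref{def:whitehead}, the estimate \eqref{eq:piece} and the inclusion $N_k\subset C$. By repeated use of Lemma~\ref{lem:doubling}, $\Sigma$ contains a meridian piece $P$ of $N_k$, and $P$ contains $2^k$ disjoint meridian pieces of $N_0$. Since $P$ lies in a single component of $\Sigma\cap C$, Lemma~\ref{lem:stable} and \eqref{eq:piece} give
\[
2^ka\leq\int_PR_g\leq16\pi,
\]
contrary to the choice of $k$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:contractible}]
A contractible $3$-manifold $M$ is orientable and has $b_1(M)=0$. It is noncompact because $H_3(M)=0$, and it has one end because $H^1_c(M)\cong H_2(M)=0$. By Theorem~\ref{thm:low-genus}, it has property $\LG$. By Theorem~\ref{thm:wang}, it has no Whitehead exhaustion. Proposition~\ref{prop:reduction}(ii) now shows that $M$ is diffeomorphic to $\R^3$.
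\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:handlebody}]
Theorem~\ref{thm:low-genus} applies to $M_\gamma$, which is orientable, has one end, and has first Betti number $\gamma$. Proposition~\ref{prop:reduction}(i) then gives $\gamma\leq1$.
\end{proof}

The last proof uses $R_g\geq0$ only outside a compact set. It therefore also shows that the genus bound of \cite{Lott} holds without any area growth condition.

\begin{thebibliography}{99}

\bibitem{BC} P. B\'erard and P. Castillon, \emph{Inverse spectral positivity for surfaces}, Rev. Mat. Iberoam. \textbf{30} (2014), 1237--1264; arXiv:1111.5928.

\bibitem{Brown} M. Brown, \emph{The monotone union of open $n$-cells is an open $n$-cell}, Proc. Amer. Math. Soc. \textbf{12} (1961), 812--814.

\bibitem{CWY} S. Chang, S. Weinberger and G. Yu, \emph{Taming $3$-manifolds using scalar curvature}, Geom. Dedicata \textbf{148} (2010), 3--14.

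\bibitem{ChenFu} J. Chen and H. Fu, \emph{Harmonic functions and the topology of $3$-manifolds under nonnegative scalar curvature}, arXiv:2611.15384.

\bibitem{CLX} O. Chodosh, Y. Lai and K. Xu, \emph{$3$-manifolds with positive scalar curvature and bounded geometry}, preprint, 2025.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Gradient estimates for scalar curvature}, preprint, 2025.

\bibitem{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 47--84.

\bibitem{Gromov} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{GL} M. Gromov and H. B. Lawson, Jr., \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

\bibitem{Hempel} J. Hempel, \emph{$3$-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

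\bibitem{Kazdan} J. L. Kazdan, \emph{Deformation to positive scalar curvature on complete manifolds}, Math. Ann. \textbf{261} (1982), 227--234.

\bibitem{Lott} J. Lott, \emph{Remark about scalar curvature on certain noncompact manifolds}, arXiv:2601.02726.

\bibitem{MY} W. H. Meeks III and S.-T. Yau, \emph{The classical Plateau problem and the topology of three-dimensional manifolds}, Topology \textbf{21} (1982), 409--442.

\bibitem{Moise} E. E. Moise, \emph{Affine structures in $3$-manifolds. V. The triangulation theorem and Hauptvermutung}, Ann. of Math. (2) \textbf{56} (1952), 96--114.

\bibitem{MT} J. Morgan and G. Tian, \emph{Ricci Flow and the Poincar\'e Conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

\bibitem{Munkres} J. Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. (2) \textbf{72} (1960), 521--554.

\bibitem{MW} O. Munteanu and Jiaping Wang, \emph{Comparison theorems for 3D manifolds with scalar curvature bound}, Int. Math. Res. Not. IMRN (2023), no.~3, 2215--2242.

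\bibitem{Pogorelov} A. V. Pogorelov, \emph{On the stability of minimal surfaces}, Soviet Math. Dokl. \textbf{24} (1981), 274--276.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Complete three-dimensional manifolds with positive Ricci curvature and scalar curvature}, in Seminar on Differential Geometry, Ann. of Math. Studies 102, Princeton University Press, 1982, 209--228.

\bibitem{Stern} D. L. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. \textbf{122} (2022), 259--269.

\bibitem{WangI} Jian Wang, \emph{Contractible $3$-manifolds and positive scalar curvature (I)}, J. Differential Geom. \textbf{127} (2024); arXiv:1901.04605.

\bibitem{WangII} Jian Wang, \emph{Contractible $3$-manifolds and positive scalar curvature (II)}, J. Eur. Math. Soc. \textbf{26} (2024); arXiv:1906.04128.

\bibitem{WangIII} Jian Wang, \emph{Topological rigidity and positive scalar curvature}, arXiv:2105.07095.

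\bibitem{YanZhu} Z. Yan and X. Zhu, \emph{Topology of $3$-manifolds with nonnegative scalar curvature and positive harmonic functions}, arXiv:2604.08285.

\bibitem{YouZhang} J. You and H. Zhang, \emph{Topological rigidity of contractible $3$-manifolds and handlebody interiors under nonnegative scalar curvature}, arXiv:2607.25015.

\end{thebibliography}

\end{document}
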